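\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CL}{C\!L}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dar}{\dashrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\low}{low}

\numberwithin{equation}{section}

\begin{document}

\title{Persistence Modules on Commutative Ladders of Arbitrary Length:\\ A Criterion for Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
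\maketitle

\begin{abstract}
A persistence module on a commutative ladder is a morphism between two zigzag persistence modules. By a theorem of Escolar and Hiraoka, the ladder is representation-finite exactly when its length is at most $4$. For every length, orientation and field, we characterize the pairs $(S,T)$ of sets of intervals for which there are finitely many indecomposable ladder modules with lower bars in $S$ and upper bars in $T$. The condition is that all unfoldings of a bipartite graph on $S\sqcup T$ have weakly positive Tits forms. When it holds, the indecomposables are classified by the roots on a universal covering of the graph. We describe the minimal obstructions and deduce that finite type is decidable in polynomial time. Examples show that neither the Tits form of the graph nor that of its universal covering suffices.
\end{abstract}

\noindent\textbf{Keywords} Commutative Ladder, Barcode, Finite Representation Type, Tits Form, Auslander-Reiten Theory, Covering

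\section{Introduction}\label{sec:intro}
A persistence module on an $\A_n$ quiver is determined by its barcode. A morphism $f:M\to N$ between two such modules is far from being determined by the two barcodes. It is a persistence module on the commutative ladder $\CL(\tau_n)$, where $\tau_n$ is the orientation of the quiver. Escolar and Hiraoka \cite{EH} showed that $\CL(\tau_n)$ is representation-finite for $n\le4$ and representation-infinite for $n\ge5$. In the finite case they listed the indecomposables and used the list to define persistence diagrams.

In this paper we remove the restriction on the length. We decide which collections of bars lead to a finite classification, and we give the classification whenever it is finite.

\subsection{Motivations}
Filtrations computed from data have many more than four steps. However, the barcodes of $M$ and $N$ are easy to compute, and every direct summand of $f$ uses only bars from these barcodes. For sets of intervals $S$ and $T$, let therefore $\rep(S,T)$ be the category of ladder modules $f:M\to N$ such that all bars of $M$ lie in $S$ and all bars of $N$ lie in $T$, with arbitrary multiplicities. We ask:
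\begin{enumerate}[(Q1)]
\item For which $S$ and $T$ is $\rep(S,T)$ representation-finite?
\item What are the indecomposables in that case?
\end{enumerate}
The main theorem of \cite{EH} answers both questions when $S$ and $T$ consist of all intervals. Jacquard, Nanda and Tillmann \cite{JNT} found a sufficient condition valid in every length, namely that neither set contains two strictly nested bars. This condition is far from necessary (Section \ref{sec:examples}).

\subsection{Approach}
We write $f$ as a matrix with columns labelled by $S$ and rows labelled by $T$. The possible nonzero entries form a bipartite graph $G$. Comparing the number of permitted row and column operations with the number of entries gives a quadratic form $q_G$. By analogy with Gabriel's theorem, one might expect finite type to be equivalent to weak positivity of $q_G$. This is false, and one must also test the graphs that look locally like induced subgraphs of $G$. We call them unfoldings.

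Necessity of the resulting criterion follows from a tangent space computation. For sufficiency we fill in the $4$-cycles of $G$ and pass to the universal covering. There we construct Auslander-Reiten quivers by adding one row at a time. The induction works because intervals are ordered by just two coordinates, which restricts how a new row can meet the earlier ones.

\subsection{Main Results}
The following hold for all lengths, orientations and fields.
\begin{enumerate}[(i)]
\item $\rep(S,T)$ is representation-finite if and only if every finite unfolding of $G$ has a weakly positive Tits form (Theorem \ref{thm:main}).
\item In that case the indecomposables correspond bijectively to the roots on the universal covering of $G$, up to deck transformations (Theorem \ref{thm:roots}). This defines persistence diagrams that are complete invariants.
\item A minimal obstruction has at most nine vertices or belongs to one of two explicit families (Theorem \ref{thm:obstructions}). Hence (Q1) can be decided in polynomial time (Corollary \ref{cor:poly}).
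\item The criterion fails if only $G$, or only its universal covering, is tested (Section \ref{sec:examples}).
\end{enumerate}

Section \ref{sec:prelim} collects facts on intervals and quadratic forms. Section \ref{sec:main} states and proves the first two theorems. Section \ref{sec:algorithm} treats the obstructions and the algorithm, and Section \ref{sec:examples} contains examples.

\subsection{Related Works}
The closest results are those of \cite{EH} and \cite{JNT}. The representation type of the whole ladder is also covered by \cite{LS}. The description of ladder modules by matrices indexed by bars comes from \cite{AEHT}, and explicit infinite families in length $5$ appear in \cite{BE}. Urban\v{c}i\v{c} and Giansiracusa \cite{UG} allow nested bars, but only for morphisms sufficiently close to an isomorphism.

Some cases of (Q1) are classical. If $S$ or $T$ is a single interval, we obtain representations of a poset, where the Tits form criterion is due to Drozd \cite{Dr}. If all bars contain a common index, we obtain a bipartite poset problem of the kind treated by von H\"ohne and Simson \cite{HS}. In general, composites of nonzero maps between bars can vanish, and this is why coverings are needed. Coverings of one-sided bimodule problems are studied in \cite{BG}.

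Theorem \ref{thm:main} is modelled on Bongartz's criterion for algebras \cite{Bo}. That criterion does not apply directly, because $\rep(S,T)$ is in general not a module category. We adapt several ideas from that theory. Unfoldings play the role of the cleaving diagrams of \cite{BGRS}. The construction in Section \ref{sec:knit} follows the separation argument of Bautista and Larri\'on \cite{BL}, and the descent from the covering follows Gabriel \cite{Ga}. The shapes in Theorem \ref{thm:obstructions} are familiar from critical unit forms \cite{vH} and from circuits of signed graphs \cite{Za}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Morphisms between Interval Representations}
Let $K$ be any field and $\tau_n$ any orientation of $\A_n$. We identify an interval $I=[a,b]\subseteq[1,n]$ with its interval representation, and give it the coordinates
\[
l(I)=\begin{cases}-a&\text{if $a>1$ and $(a-1)\to a$,}\\ a&\text{otherwise,}\end{cases}
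\qquad
r(I)=\begin{cases}-(n+1-b)&\text{if $b<n$ and $b\leftarrow(b+1)$,}\\ n+1-b&\text{otherwise.}\end{cases}
\]
Write $I\le J$ if $l(I)\le l(J)$ and $r(I)\le r(J)$. When all arrows point forwards, two intervals are incomparable exactly when they are strictly nested.

\begin{lemma}\label{lem:hom}
We have $\Hom(I,J)\ne0$ if and only if
\[
r(J)-n-1\le l(I)\le l(J)\quad\text{and}\quad l(J)-n-1\le r(I)\le r(J).
\]
In that case $\Hom(I,J)$ is spanned by the map $e_{JI}$ that is the identity on $I\cap J$. A composite $e_{LJ}e_{JI}$ equals $e_{LI}$ whenever $\Hom(I,L)\neq0$.
\end{lemma}
\begin{proof}
A morphism is a scalar on $I\cap J$ and zero elsewhere. If $I\cap J\ne\emptyset$, the scalar can be nonzero exactly when the arrows joining $I\cap J$ to $I\setminus J$ leave $I\cap J$ and those joining it to $J\setminus I$ enter it. This says $I\le J$. For $I\le J$, the condition $I\cap J\ne\emptyset$ reads
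\[
\max(-l(I),l(J))+\max(-r(I),r(J))\le n+1.
\]
Two of these four inequalities always hold, and the other two are in the statement. Finally, three pairwise intersecting intervals have a common point.
\end{proof}

In particular,
\begin{equation}\label{eq:convex}
I\le I'\le J'\le J\ \text{ and }\ \Hom(I,J)\ne0\quad\Longrightarrow\quad\Hom(I',J')\ne0 .
\end{equation}

\subsection{Quadratic Forms}
A \emph{unit form} is an integral quadratic form $q(d)=\sum_v d_v^2+\sum_{v<w}q_{vw}d_vd_w$ in finitely many variables. It is \emph{weakly positive} if $q(d)>0$ for every nonzero integer vector $d\ge0$. It is \emph{critical} if it is not weakly positive but its restrictions to proper subsets of the variables are. We use two theorems of Ovsienko, proved in \cite[Section 1.0]{Ri}.

\begin{proposition}\label{prop:ovsienko}
\begin{enumerate}[\rm(i)]
\item If $q$ is weakly positive, $d\ge0$ and $q(d)=1$, then all coordinates of $d$ are at most $6$.
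\item A critical unit form in at least three variables is positive semidefinite, and its radical is generated by one vector whose coordinates are all positive.
\end{enumerate}
\end{proposition}

\section{Persistence Modules with Prescribed Bars}\label{sec:main}
\subsection{Bar Graphs and Unfoldings}
\begin{definition}
The \emph{bar graph} $G=G(S,T)$ has a vertex for each member of $S$, called a \emph{column}, and a vertex for each member of $T$, called a \emph{row}. A column $x$ and a row $y$ are adjacent, written $x\sim y$, if $\Hom(x,y)\ne0$.
\end{definition}

The bars of an indecomposable ladder module lie in one component of $G$. We may therefore assume that $G$ is connected, and we do so.

\begin{definition}
An \emph{unfolding} of $G$ is a graph $\Gamma$ with a graph homomorphism $\varphi:\Gamma\to G$ such that
\begin{enumerate}[(U1)]
\item $\varphi$ is injective on the neighbors of each vertex, and
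\item if $v_0\sim v_1\sim v_2\sim v_3$ in $\Gamma$ and $\varphi(v_0)\sim\varphi(v_3)$, then $v_0\sim v_3$.
\end{enumerate}
A vertex $v$ inherits its coordinates and its type (row or column) from $\varphi(v)$. We draw an \emph{arrow} $v\dar w$ if $\varphi(v)<\varphi(w)$ and $v,w$ have a common neighbor in $\Gamma$. The \emph{Tits form} of $\Gamma$ is
\[
q_\Gamma(d)=\sum_v d_v^2+\sum_{v\dar w}d_vd_w-\sum_{\text{edges }xy}d_xd_y .
\]
\end{definition}

The graph $G$ is an unfolding of itself. An induced subgraph of an unfolding is again an unfolding, but it may lose arrows along with common neighbors. For a finitely supported vector $d\ge0$ on an unfolding, let $\Gamma(d)$ be the subgraph induced on its support and put
\[
Q(d)=q_{\Gamma(d)}(d).
\]
We call $d$ a \emph{root} if $Q(d)=1$.

Attach a $2$-cell to every $4$-cycle of $G$. Let $\Pi$ be the fundamental group of the resulting complex and $\tG$ the $1$-skeleton of its universal cover. We call $\tG$ the \emph{universal covering} of $G$. Since $4$-cycles lift to $4$-cycles, $H\backslash\tG$ is an unfolding for every subgroup $H\le\Pi$.

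\subsection{Representation Type}
\begin{theorem}\label{thm:main}
For every field, length and orientation, and all sets of intervals $S$ and $T$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\rep(S,T)$ has finitely many isomorphism classes of indecomposables.
\item Every finite unfolding of $G(S,T)$ has a weakly positive Tits form.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:roots}
Assume these conditions. The isomorphism classes of indecomposables in $\rep(S,T)$ are in bijection with the $\Pi$-orbits of roots on $\tG$. Every root $d$ has coordinates at most $6$. In the indecomposable belonging to $d$, the bar $v\in S\sqcup T$ has multiplicity $\sum_{\varphi(u)=v}d_u$.
\end{theorem}

Thus finite type, the number of indecomposables and their barcodes do not depend on the field. If $\Pi$ is trivial, each indecomposable is determined by its two barcodes. The proofs are completed in Section \ref{sec:proofs}.

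\subsection{Matrices on an Unfolding}
Let $\Gamma$ be an unfolding. Write $v\to w$ if $v=w$, or $v\dar w$, or $v$ is a column adjacent to the row $w$. Put $\low(v)=\{u\mid u\dar v\}$.

\begin{lemma}\label{lem:convex}
\begin{enumerate}[\rm(i)]
\item If $v,v'$ have a common neighbor, $u\sim v$ and $\varphi(u)\sim\varphi(v')$, then $u\sim v'$.
\item If $v_0\to v_1\to\dots\to v_k$ and $v_0\to v_k$, then $v_i\to v_j$ for all $i\le j$.
\item If $u,u'\in\low(v)$ and $u\le u'$, then every common neighbor of $u$ and $v$ is adjacent to $u'$. In particular, $u\to u'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) restates (U2), and (iii) follows from (i) and \eqref{eq:convex}. For (ii), suppose first that $v_0$ is a column and $v_k$ a row. By \eqref{eq:convex}, the image of each column in the sequence is adjacent to the image of each row. Repeated use of (i) shows that each column is adjacent to $v_k$, and then to each row. This gives the claim. If $v_0\ne v_k$ have the same type, extend the sequence by a common neighbor of them.
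\end{proof}

Let $\Lambda=\Lambda_\Gamma$ be the additive $K$-category whose indecomposable objects are the vertices, with one basis morphism for each relation $v\to w$. The composite of $u\to v\to w$ is the basis morphism $u\to w$ if there is one, and zero otherwise. This is associative by Lemma \ref{lem:convex}(ii).

An object of $\rep\Gamma$ is a morphism $X=(f:M\to N)$ of $\Lambda$, where $M$ is a finite sum of columns and $N$ a finite sum of rows. The vector $\dim X$ records the multiplicities of the vertices. For objects $X,X'$, we define $\Hom(X,X')$ and $\Ext(X,X')$ as the kernel and cokernel of
\begin{equation}\label{eq:delta}
\partial:\Lambda(M,M')\oplus\Lambda(N,N')\to\Lambda(M,N'),\qquad(\alpha,\beta)\mapsto\beta f-f'\alpha .
\end{equation}
Thus $\Ext(X,X')$ classifies the sequences $0\to X'\to E\to X\to0$ that are split exact on columns and on rows. If $\dim X=\dim X'=d$, then
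\begin{equation}\label{eq:euler}
q_\Gamma(d)=\dim_K\Hom(X,X')-\dim_K\Ext(X,X').
\end{equation}

\begin{lemma}\label{lem:same}
The categories $\rep(S,T)$ and $\rep G$ have the same isomorphism classes and the same indecomposables. For an induced subgraph $\Gamma'\subseteq\Gamma$, the same is true of $\rep\Gamma'$ and the objects of $\rep\Gamma$ supported on $\Gamma'$.
\end{lemma}
\begin{proof}
Consider the basis morphisms between distinct vertices of one type that have no common neighbor in $G$, respectively in $\Gamma'$. By Lemmas \ref{lem:hom} and \ref{lem:convex}(ii), they span a nilpotent ideal that annihilates all maps from columns to rows. Dividing by this ideal gives a full functor that is the identity on objects and has nilpotent kernel.
\end{proof}

Now let $\Gamma$ be finite. For a column $x$, let $\min(x)$ be the set of its minimal neighbors. Define
\[
P_y=(0\to y)\ \text{ for a row }y,\qquad P_x=\Bigl(x\to\bigoplus_{y\in\min(x)}y\Bigr)\ \text{ for a column }x,
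\]
with all entries equal to $1$. Every map from $x$ to a row factors through the map defining $P_x$. Hence $\Ext(P_v,-)=0$, and $\Hom(P_v,X)\ne0$ whenever $v$ occurs in $X$. Also $\End P_v=K$, and an arrow $x\dar x'$ induces a nonzero morphism $P_x\to P_{x'}$. Every object is a quotient of a sum of the $P_v$, so these are all the indecomposable projectives.

We next construct morphisms $R_v\to P_v$.

For a column $x$, the columns of $R_x$ are the maximal elements of $\low(x)$, its rows are the elements of $\min(x)$, and its matrix has a $1$ on every edge between them. The morphism $R_x\to P_x$ is given by the arrows on columns and the identity on rows. Both sets are antichains. Hence the indecomposable summands of $R_x$ are given by the connected components of the graph induced on them.

For a row $y$, let $N_y$ be the sum of the maximal elements of $\low(y)$, and let $\sigma:N_y\to y$ be given by the arrows. Divide these elements into \emph{blocks}, the classes of the equivalence relation generated by having a common neighbor that is also adjacent to $y$. For a block $B$ with sum $N_B$, consider the functor $x\mapsto\{g\in\Lambda(x,N_B)\mid\sigma g=0\}$ on columns. Let $R_B=(M_B\to N_B)$ be its projective cover. Put $R_y=\bigoplus_BR_B$, and map it to $P_y$ by $\sigma$.

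\begin{lemma}\label{lem:sink}
Each $R_B$ is indecomposable, and each $R_v\to P_v$ is right almost split.
\end{lemma}
\begin{proof}
An idempotent endomorphism of $R_B$ is diagonal on the antichain $B$ and preserves the above functor. If $x$ is adjacent to $y$ and to $y_1,y_2\in B$, the functor contains $(1,-1):x\to y_1\oplus y_2$. So the idempotent is $0$ or $1$ on $N_B$, and by minimality also on $M_B$.

Let $(\alpha,\beta):X\to P_v$ be a morphism that is not a retraction. Suppose $v=x$ is a column. A section of $\alpha$ would extend to a morphism $P_x\to X$ splitting $(\alpha,\beta)$. So $\alpha$ is a combination of arrows, and it factors through the maximal elements of $\low(x)$ by Lemma \ref{lem:convex}(iii). This factors $(\alpha,\beta)$ through $R_x$.

If $v=y$ is a row, then likewise $\beta=\sigma\beta'$, and $\sigma\beta'f=0$. A column adjacent to $y$ has neighbors in at most one block, and any other column has no nonzero map to $y$. So $\sigma$ kills the component of $\beta'f$ in each $N_B$, and this component factors through $M_B$.
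\end{proof}

Let $A$ and $A'$ be the algebras of the column and row categories. Then $\rep\Gamma$ is the category of prinjective modules over the triangular matrix algebra formed from $A$, $A'$ and the $K$-dual of the bimodule of maps from columns to rows. De la Pe\~na and Simson \cite{PS} proved that the category of prinjective modules over a triangular matrix Artin algebra has Auslander-Reiten sequences. Together with Lemma \ref{lem:sink} and its dual, this gives the following standard facts for indecomposables $X,Y$.
\begin{enumerate}[({A}1)]
\item There are a right minimal almost split morphism ending at $X$ and a left minimal almost split morphism starting at $X$. Their components are irreducible.
\item If $X$ is not projective, it has an indecomposable translate $\tau X$. There is an irreducible morphism $Y\to X$ if and only if there is one $\tau X\to Y$. Moreover $\End X/\rad\cong\End(\tau X)/\rad$.
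\item If $\Ext(X,Y)\ne0$, there are nonzero non-isomorphisms $Y\to E\to X$ with $E$ indecomposable.
\end{enumerate}
For indecomposables we write $X\preceq Y$ if a sequence of nonzero morphisms between indecomposables leads from $X$ to $Y$. The category is \emph{directed} if there is no cycle of nonzero non-isomorphisms between indecomposables. From now on we identify isomorphic objects.

\subsection{Structure of the Universal Covering}
A \emph{crossing} is a $4$-cycle with no arrows among its vertices. Its Tits form vanishes at $(1,1,1,1)$, so condition (b) excludes it. In this subsection we assume that $G$ has no crossing. Then no unfolding has one.

Call a vertex \emph{earlier} than another of the same type if its pair $(l,r)$ is lexicographically smaller. Fix a row $y$ of an unfolding, and let $C(y)$ be its set of neighbors, ordered lexicographically. The \emph{trace} of an earlier row $y'$ is $C(y)\cap C(y')$. By Lemmas \ref{lem:hom} and \ref{lem:convex}(i), a nonempty trace is of one of two kinds.
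\begin{itemize}
\item If $y'\dar y$, it is the \emph{corner} $\{x\in C(y)\mid x\le y'\}$. This is a down-set of $(C(y),\le)$.
\item Otherwise $l(y')<l(y)$ and $r(y')>r(y)$, and it is the \emph{band}
\[
\{x\in C(y)\mid r(y')-n-1\le l(x)\le l(y')\}.
\]
This is a lexicographic segment of $C(y)$. It is a chain for $\le$, because there is no crossing.
\end{itemize}
The \emph{links} of $y$ are the classes of the equivalence relation on $C(y)$ generated by lying in a common trace. The \emph{strands} are defined in the same way using only bands. A link is \emph{pure} if it meets no corner.

\begin{lemma}\label{lem:links}
Each strand is a chain whose consecutive members lie in a common band. A pure link is a single strand. In any other link, every strand meets a corner. The links that are not pure correspond bijectively to the blocks of $y$: the link of a block contains the corners of its members.
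\end{lemma}
\begin{proof}
A strand is a single column or a union of overlapping segments, each of which is a chain. This gives the first statement. A strand that meets no corner is a whole link, which gives the next two. Every corner lies in the corner of a maximal element of $\low(y)$. If a strand meets two corners, its least element lies in both. So corners in one link are connected through intersections of corners alone, and this is the relation defining blocks.
\end{proof}

A \emph{piece} is a finite induced subgraph of $\tG$ that contains, with each row $y$, all neighbors of $y$ and all earlier rows sharing a neighbor with $y$. Every finite set of vertices lies in a piece, because $\tG$ is locally finite and $T$ is finite. A row of a piece is \emph{last} if no row of the piece is later. Deleting a last row leaves a piece.

\begin{lemma}\label{lem:tree}
\begin{enumerate}[\rm(i)]
\item The group $\Pi$ is free, and $\tG$ has a $\Pi$-invariant spanning tree.
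\item If $y$ is a last row of a piece $\Gamma$, then distinct links of $y$ lie in distinct components of $\Gamma-y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Order the edges of $G$ by their rows, and then by their columns. Call an edge \emph{closing} if it is the last edge of some $4$-cycle.

Fix a closing edge $xy$. For each row $y'\sim x$ earlier than $y$, let $A(y')$ consist of the members of its trace that are earlier than $x$. These sets are nested. Indeed, among the members $x'$ of $C(y)$ earlier than $x$, a corner selects those with $r(x')\le r(y')$. A band selects a final segment consisting of columns $x'\le x$, and this segment lies in every corner containing $x$.

Choose $y^*$ with $A(y^*)$ largest, and choose $x^*\in A(y^*)$. Call $x,y^*,x^*,y$ the chosen square of $xy$. Let $x,y',x',y$ be any $4$-cycle with last edge $xy$. Then $x'\in A(y^*)$, and consecutive paths in the list
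\[
x\,y'x'y,\qquad x\,y^*x'y,\qquad x\,y^*x^*y
\]
coincide or differ by a $4$-cycle with an earlier last edge. By induction, the chosen squares alone give all relations of $\Pi$. Collapse them across their last edges, in decreasing order. What remains is the graph $G_0$ of non-closing edges. So $\Pi=\pi_1(G_0)$, and the preimage of $G_0$ is a spanning tree of $\tG$.

(ii) A piece containing a lift of a closing edge contains the lift of its chosen square. By induction, two vertices in one component of $\Gamma-y$ are joined by tree edges inside $\Gamma-y$. The earliest member of each link is joined to $y$ by a tree edge. Two links in one component would therefore give a cycle in the tree.
\end{proof}

\subsection{Construction of Auslander-Reiten Quivers}\label{sec:knit}
\begin{proposition}\label{prop:knit}
Assume condition {\rm(b)}. Every piece $\Gamma$ has the following properties.
\begin{enumerate}[\rm(P1)]
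\item $\rep\Gamma$ is directed and has finitely many indecomposables.
\item Every indecomposable $X$ has $\End X=K$ and $q_\Gamma(\dim X)=1$, and is determined by $\dim X$.
\item The total number of indecomposable summands of the objects $R_w$ is the number of vertices of $\Gamma$ minus its number of components.
\item Two distinct indecomposable summands of $R_w$ are not joined by a zigzag of nonzero morphisms between indecomposables $X$ with $P_w\not\preceq X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of rows. Without rows, the indecomposables are the $P_x$, and $R_x=0$. Otherwise let $y$ be a last row and put $\Gamma'=\Gamma-y$. Objects constructed in $\Gamma'$ carry a prime. In Steps 1--5 the relation $\preceq$ refers to $\rep\Gamma'$.

Let $C_0\subseteq C(y)$ be the union of the corners, and put $C_1=C(y)\setminus C_0$. So $x\in C_1$ if and only if $y\in\min(x)$. No arrow starts at $y$. Call an arrow of $\Gamma$ between vertices of $\Gamma'$ \emph{new} if it is not an arrow of $\Gamma'$. A new arrow joins two members of $C(y)$. It ends in $C_1$, because corners are down-sets. Deleting $y$ and setting the new arrows to zero defines a functor $\rho:\rep\Gamma\to\rep\Gamma'$. By Lemma \ref{lem:same}, we also regard objects of $\rep\Gamma'$ as objects of $\rep\Gamma$.

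For a pure link $L$ with least element $x_L$, put $Z_L=P'_{x_L}$. For any other link $L$, with block $B$, put $Z_L=R_B$. By Lemma \ref{lem:tree}, these objects lie on different components of $\Gamma'$. Call an indecomposable $X$ of $\rep\Gamma'$ \emph{late} if $Z_L\prec X$ for some $L$, or if $X=Z_L$ with $L$ pure. Call it \emph{early} otherwise. Successors of late objects are late, and each $R_B$ is early.

\medskip\noindent\textbf{Step 1.} \emph{The objects $P'_x$ with $x\in C_1$ are late. So is every indecomposable $X$ of $\rep\Gamma'$ with $\Ext_\Gamma(X,P_y)\ne0$.}

For $X=(f:M\to N)$ we have $\Ext_\Gamma(X,P_y)=\Lambda(M,y)/\Lambda(N,y)f$. A row adjacent to a member of $C_1$ has no arrow to $y$. Hence:
\begin{itemize}
\item[$(*)$] If $X$ has a column in $C(y)$ and all its rows are adjacent to a member of $C_1$, then $\Ext_\Gamma(X,P_y)\ne0$.
\end{itemize}

Suppose first that $\Ext_\Gamma(X,P_y)\ne0$ and that $X$ has no column in $C_1$. The support of $X$ is connected, so its columns in $C(y)$ lie in $L\cap C_0$ for a single link $L$, with block $B$. Then $\sigma:\Lambda(M,N_B)\to\Lambda(M,y)$ is onto, and so is the induced map
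\[
\Ext_{\Gamma'}(X,Z_L)=\Ext_\Gamma(X,Z_L)\longrightarrow\Ext_\Gamma(X,P_y).
\]
By (A3), $X$ is late.

Now let $x\in C_1$ lie in the link $L$. Consecutive members of a strand are joined by arrows of $\Gamma'$. If $L$ is pure, this gives $Z_L\preceq P'_x$. Otherwise the strand of $x$ has consecutive members $x^-\in C_0$ and $x^+\in C_1$ with $x^+\le x$. Let $W$ be the object with the single column $x^-$, with the rows of $P'_{x^+}$ adjacent to $x^-$, and with all entries $1$. It is indecomposable, and it is late by $(*)$ and the previous paragraph. Since $W\preceq P'_{x^+}\preceq P'_x$, the object $P'_x$ is late. Consequently every indecomposable with a column in $C_1$ is late, which completes the step.

\medskip\noindent\textbf{Step 2.} \emph{Let $Y$ be early and let $X$ be indecomposable in $\rep\Gamma$. If $\Hom_\Gamma(X,Y)\ne0$, then $X$ is early and $\Hom_\Gamma(X,Y)=\Hom_{\Gamma'}(X,Y)$.}

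The object $Y$ has no column in $C_1$, so no new arrow ends in its support. Hence $\Hom_\Gamma(X,Y)=\Hom_{\Gamma'}(\rho X,Y)$. This settles the case where $y$ does not occur in $X$. Suppose it does. Every indecomposable summand $X_1$ of $\rho X$ has $\Ext_\Gamma(X_1,P_y)\ne0$. Otherwise row operations would clear the entries between the columns of $X_1$ and the copies of $y$, and $X_1$ would split off from $X$. So $\rho X$ is a sum of late objects, and $\Hom_{\Gamma'}(\rho X,Y)=0$.

\medskip\noindent\textbf{Step 3.} \emph{The objects $R_w$.}

If $w\ne y$ and $w\notin C_1$, then $P_w=P'_w$ and $R_w=R'_w$. For a column this holds because $\min(w)$ and $\low(w)$ are unchanged. For a row it holds because new arrows annihilate all maps to rows of $\Gamma'$. In particular, $P_w=P'_w$ whenever $P'_w$ is early.

Suppose $P'_w$ is late, and let $L$ be the link in the component of $w$. If $P'_w\ne Z_L$, some indecomposable summand $R$ of $R'_w$ satisfies $Z_L\preceq R$. It is unique by (P4). Call it the \emph{main summand} of $w$, and call the others \emph{side summands} of $w$. If $P'_w=Z_L$, call all summands side summands. In both cases the side summands are early. We claim:
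\begin{equation}\label{eq:side}
\text{$R_w$ is the sum of the side summands of $w$ and one further indecomposable.}
\end{equation}

Only $w=x\in C_1$ needs proof. Passing from $\Gamma'$ to $\Gamma$ adds $y$ to $\min(x)$. By Lemma \ref{lem:convex}(iii), the old members of $\low(x)$ form an up-set of $\low(x)$. The new members are adjacent to $y$ and to no other row in $\min(x)$. So $R_x$ has one summand containing $y$. This summand absorbs the summands of $R'_x$ that have a column in $C(y)$, and the other summands are unchanged.

An absorbed summand is late by $(*)$, so it is not a side summand. This proves \eqref{eq:side} when $P'_x=Z_L$. In the remaining case, $x$ is not the least member of its strand, by Lemma \ref{lem:links}. The preceding member is an old element of $\low(x)$ adjacent to $y$. By Lemma \ref{lem:convex}(iii), so is some maximal element of $\low(x)$. Hence a summand is absorbed, and it must be the main one. This proves \eqref{eq:side}.

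The total number of summands therefore grows by one for each pure link, at $R_{x_L}$, and by one for each other link, at $R_y$. With Lemma \ref{lem:tree}(ii), this gives (P3).

\medskip\noindent\textbf{Step 4.} An \emph{island} is a class of early objects under the equivalence relation generated by nonzero morphisms between early objects. \emph{The island of an object $R_B$ contains no side summand, and no island contains side summands of two different vertices.}

Let $P'_w\ne Z_L$ be late, with $L$ as above. The path from $Z_L$ to the main summand of $w$ contains no successor of $P'_w$. By (P4), a side summand of $w$ therefore cannot be joined to $Z_L$ by a zigzag avoiding the successors of $P'_w$. Early objects are not such successors, so the first assertion follows.

Suppose one island contains side summands of $w$ and of $u\ne w$. By directedness we may assume $P'_w\not\preceq P'_u$. Then $P'_w\ne Z_L$. Cross the island from the side summand of $w$ to that of $u$, pass to $P'_u$, and go back along a path from $Z_L$ to $P'_u$. This zigzag avoids the successors of $P'_w$, a contradiction.

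\medskip\noindent\textbf{Step 5.} \emph{Proof of {\rm(P1)} and {\rm(P2)}.}

Call a finite set of indecomposables of $\rep\Gamma$ \emph{initial} if it can be listed so that every nonzero non-isomorphism from an indecomposable to a member starts at a preceding member. Unions of initial sets are initial, and islands are initial by Step 2. An indecomposable can be appended to an initial set if it has a right almost split morphism from a sum of members.

Let $X$ belong to an initial set. Then $\End X$ is a division algebra. Iterating $\tau$ leads to a projective, so $\End X=K$ by (A2). By (A3), $\Ext(X,X)=0$, and thus $q_\Gamma(\dim X)=1$. By \eqref{eq:euler}, two members with the same dimension vector have nonzero morphisms in both directions, so they coincide. Proposition \ref{prop:ovsienko}(i) now bounds the size of initial sets.

Call an initial set \emph{admissible} if it contains $P_y$, contains every island that it meets, and contains $P_w$ whenever it contains a side summand of $w$. By Step 4, the islands of the $R_B$ together with $P_y$ form an admissible set. Let $\cA$ be a maximal admissible set. Let $\Phi$ be the set of indecomposables outside $\cA$ that receive an irreducible morphism from a member of $\cA$. No member of $\Phi$ is early, by Step 2 and the condition on islands. We show that $\Phi$ is empty.

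Suppose $P_w\in\Phi$. Then $w\ne y$, the object $P'_w$ is late, and $\cA$ contains a summand of $R_w$. By admissibility it is not a side summand. By \eqref{eq:side}, we can append the islands of the side summands of $w$ and then $P_w$. The result is admissible by Step 4, contradicting maximality.

So $\Phi$ contains no projective. By (A2), $\tau X\in\cA$ for every $X\in\Phi$. If $\Phi\neq\emptyset$, choose $X\in\Phi$ such that $\tau X$ comes first in the list. Let $E\to X$ be irreducible, with $E$ indecomposable. There is an irreducible morphism $\tau X\to E$, so $E\in\cA\cup\Phi$. If $E\in\Phi$, there is an irreducible morphism $\tau E\to\tau X$, contrary to the choice of $X$. So $X$ can be appended to $\cA$. The result is admissible because $X$ is not early. This again contradicts maximality.

Thus $\Phi=\emptyset$. It follows that no member of $\cA$ has a nonzero morphism to an indecomposable outside $\cA$. Indeed, for the last such member, factoring through its left minimal almost split morphism would produce a later one. So $\cA$ is closed under nonzero morphisms in both directions.

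The indecomposables on one component of $\Gamma$ are connected by nonzero morphisms. For an object maps to $(x\to0)$ for each of its columns $x$ and receives a map from $P_z$ for each of its rows $z$, and every edge carries an indecomposable. Hence $\cA$ contains all indecomposables on the component of $y$. The other components are unchanged from $\Gamma'$. This proves (P1) and (P2).

\medskip\noindent\textbf{Step 6.} \emph{Proof of {\rm(P4)}.}

For an indecomposable $X$ of $\rep\Gamma$, let $o(X)$ be the vertex $w$ such that $\tau^kX=P_w$ for some $k\ge0$. Form a multigraph $O$ on the vertices of $\Gamma$, with an edge from $w$ to $o(R)$ for each indecomposable summand $R$ of $R_w$. If $X\to Y$ is irreducible, then $o(X)$ and $o(Y)$ are adjacent in $O$. To see this, replace $(X,Y)$ by $(\tau Y,X)$ until the second entry is projective.

By (P1), every nonzero non-isomorphism between indecomposables is a sum of composites of irreducible morphisms. So $O$ has at most as many components as $\Gamma$. By (P3), $O$ is a forest.

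A zigzag as in (P4) can be refined to a zigzag of irreducible morphisms that still avoids the successors of $P_w$. Every $X$ with $o(X)=w$ is such a successor, so we obtain a walk in $O-w$. With the two edges belonging to the two summands, it yields a cycle in $O$. This is impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:roots}}\label{sec:proofs}
By Lemma \ref{lem:same} we may work in $\rep G$. For an unfolding $\Gamma$ and $X\in\rep\Gamma$, let $\varphi_*X\in\rep G$ be the same matrix with each label $v$ replaced by $\varphi(v)$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)}]
We may assume that $K$ is infinite. Indeed, if $K$ is finite, an object over $\bar K$ is defined over a finite Galois extension of $K$. It is therefore a summand of $\bar K\otimes_KY$ for an object $Y$ over $K$, and so (a) passes to $\bar K$.

Let $\Gamma$ be a finite unfolding and let $d\ge0$ be nonzero. The map $\varphi_*$ embeds the space $V_\Gamma$ of matrices of dimension vector $d$ linearly into the corresponding space $V_G$ for $G$. By (a), the $K$-points of $V_G$ form finitely many orbits. The $K$-points of $V_\Gamma$ are Zariski dense in $V_\Gamma$, so over $\bar K$ a single orbit contains a dense open subset of $V_\Gamma$. Choose $X$ in this subset.

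The tangent space of the orbit at $\varphi_*X$ contains $V_\Gamma$. This tangent space is the image of the map $\partial_G$ of \eqref{eq:delta} for the pair $(\varphi_*X,\varphi_*X)$, because the stabilizer is open in $\ker\partial_G$.

The source and target of $\partial_G$ are direct sums of matrix blocks indexed by the pairs $(v,w)$ of vertices of $\Gamma$ with $\varphi(v)\to\varphi(w)$. Call such a pair internal if $v\to w$ in $\Gamma$. The map $\partial_G$ sends the block of a pair of columns $(x,x')$ into the blocks $(x,y)$ with $x'\sim y$ and $\varphi(x)\sim\varphi(y)$. For such a triple, $(x,x')$ is internal if and only if $(x,y)$ is, by Lemma \ref{lem:convex}(i) and (U1). The same holds for pairs of rows.

So $\partial_G$ is the direct sum of its internal part and a remainder. The internal part is the map $\partial_\Gamma$ for $(X,X)$, whose target is $V_\Gamma$. Hence $\partial_\Gamma$ is onto, and $q_\Gamma(d)=\dim\End X>0$.
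\end{proof}

For the rest of this subsection we assume (b). Then $Q(d)\ge1$ for every nonzero finitely supported $d\ge0$ on any unfolding.

\begin{lemma}\label{lem:cover}
The category $\rep\tG$ is directed, and its indecomposables have endomorphism ring $K$. The map $X\mapsto\dim X$ is a bijection from its indecomposables to the roots on $\tG$.
\end{lemma}
\begin{proof}
Given finitely many objects, choose a piece containing their supports and a common neighbor for each arrow between vertices of these supports. The morphisms between the objects are then the same in the piece as in $\tG$. Proposition \ref{prop:knit} gives directedness, the endomorphism rings and injectivity. It also gives $1\le Q(\dim X)\le q_\Gamma(\dim X)=1$ for an indecomposable $X$.

Let $d$ be a root. Choose $X\in\rep\Gamma(d)$ of dimension vector $d$ with $\dim\End X$ minimal. Suppose $X=X_1\oplus X_2$ with both summands nonzero. By left exactness of $\Hom$, a nonsplit extension between $X_1$ and $X_2$ would have a smaller endomorphism algebra. So both $\Ext$ groups between them vanish, and \eqref{eq:euler} gives
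\[
Q(d)\ge q_{\Gamma(d)}(\dim X_1)+q_{\Gamma(d)}(\dim X_2)\ge2 .
\]
This contradiction shows that $X$ is indecomposable.
\end{proof}

\begin{lemma}\label{lem:bounded}
There are finitely many $\Pi$-orbits of roots on $\tG$.
\end{lemma}
\begin{proof}
A root has connected support, and its coordinates are at most $6$ by Proposition \ref{prop:ovsienko}(i). It suffices to bound the diameter of the support. Measure distances in the tree of Lemma \ref{lem:tree}. Choose $h$ such that vertices joined by at most two edges of $\tG$ have distance at most $h$.

Write $Q(d)=\sum_vQ_v(d)$, assigning each square to its vertex, each arrow term to the source of the arrow, and each edge term to the column. Then $Q_v(d)$ depends only on $d$ in the ball $B(v,h)$, and it vanishes when $d_v=0$.

Suppose a root $d$ has two vertices $u,u'$ in its support that are very far apart. Direct the tree path from $u$ to $u'$. Up to $\Pi$, there are finitely many possibilities for a directed edge together with the values of $d$ within distance $h$ of its tail. So the path contains edges $e$ and $ge$, in this order and more than $2h$ apart, with $g\in\Pi$ and
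\begin{equation}\label{eq:match}
d(gv)=d(v)\quad\text{for all $v$ within distance $h$ of the tail of $e$.}
\end{equation}
Let $H$ be the half-tree ahead of $e$. Then $gH\subset H$, and $F=H\setminus gH$ is a fundamental domain for $\langle g\rangle$. It meets the support of $d$, since that support is connected.

Define $d^-$ to be $d$ outside $H$ and $d\circ g$ on $H$. Define $d^\infty$ to be the $g$-periodic vector that agrees with $d$ on $F$. By \eqref{eq:match},
\[
Q(d^-)=\sum_{v\notin F}Q_v(d),\qquad Q_v(d^\infty)=Q_v(d)\quad(v\in F).
\]
The vector $d^\infty$ descends to a finitely supported vector $\bar d$ on the unfolding $\langle g\rangle\backslash\tG$. Since $4$-cycles lift, $Q(\bar d)=\sum_{v\in F}Q_v(d^\infty)$. Both $d^-$ and $\bar d$ are nonzero. Hence $1=Q(d)=Q(d^-)+Q(\bar d)\ge2$, which is absurd.
\end{proof}

\begin{proof}[Proof that {\rm(b)} implies {\rm(a)}, and of Theorem \ref{thm:roots}]
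By Lemmas \ref{lem:cover} and \ref{lem:bounded}, it suffices to show that $\varphi_*$ induces a bijection from the $\Pi$-orbits of indecomposables of $\rep\tG$ to the indecomposables of $\rep G$.

Each edge or arrow of $G$ lifts uniquely once one end is lifted. By Lemma \ref{lem:convex}, a composite in $\Lambda_{\tG}$ is nonzero exactly when its image is. For $Y\in\rep G$, let $\varphi^*Y$ be the periodic matrix on $\tG$ obtained by lifting all entries; its support may be infinite. Comparing components gives, for $X,X'\in\rep\tG$,
\begin{gather*}
\Hom(\varphi_*X,Y)=\Hom(X,\varphi^*Y),\qquad \Hom(Y,\varphi_*X)=\Hom(\varphi^*Y,X),\\
\Hom(\varphi_*X,\varphi_*X')=\bigoplus_{g\in\Pi}\Hom(X,gX').
\end{gather*}

Let $X$ be indecomposable. The last formula grades $\End(\varphi_*X)$ by $\Pi$, with $K$ in degree $1$. Since $\Pi$ is torsion-free and acts freely, $gX\not\cong X$ for $g\ne1$. By directedness, a product of homogeneous elements of degrees $\ne1$ vanishes if its total degree is $1$. Only finitely many degrees occur, so these elements span a nilpotent ideal. Thus $\End(\varphi_*X)$ is local, and $\varphi_*X$ is indecomposable.

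If $X'$ is also indecomposable and $\varphi_*X\cong\varphi_*X'$, then some composite $X\to gX'\to X$ is nonzero. Hence $X\cong gX'$.

Finally, let $Y\in\rep G$ be indecomposable. Let $c$ bound the diameters of the supports of roots in the graph $\tG$. Choose $v$ in the support of $\varphi^*Y$, and restrict this matrix to the ball of radius $c+2$ about $v$. Let $X$ be an indecomposable summand of the restriction in which $v$ occurs.

The components of a morphism to or from $X$, and the equations they satisfy, involve only vertices within two edges of the support of $X$. So the splitting gives morphisms $s:X\to\varphi^*Y$ and $t:\varphi^*Y\to X$ with $ts=1$. The corresponding composite $\varphi_*X\to Y\to\varphi_*X$ has the identity as its component of degree $1$, so it is invertible. Hence $Y\cong\varphi_*X$.
\end{proof}

\subsection{Persistence Diagrams}
Suppose $\rep(S,T)$ is representation-finite. Let $\Delta$ be the finite set of $\Pi$-orbits of roots, and let $X_\delta$ be the indecomposable belonging to $\delta\in\Delta$.

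\begin{definition}
The \emph{persistence diagram} of $f\in\rep(S,T)$ is the function $D_f:\Delta\to\N_0$ determined by $f\cong\bigoplus_{\delta\in\Delta}X_\delta^{D_f(\delta)}$.
\end{definition}

By Theorem \ref{thm:roots} and the Krull-Remak-Schmidt theorem, $D_f$ is a complete invariant. For $n\le4$ and all intervals, it is the persistence diagram of \cite{EH}, with the vertices of the Auslander-Reiten quiver labelled by roots.

\section{Algorithm}\label{sec:algorithm}
Condition (b) refers to infinitely many graphs. We now reduce it to a finite test.

\subsection{Minimal Obstructions}
An \emph{end} consists of vertices $u_1,\dots,u_k$ with $k\ge2$; its \emph{tips} are $u_1$ and $u_k$. If $k\ge3$, the vertices form a path and the tips are joined by an arrow. If $k=2$, the tips are joined by neither an edge nor an arrow.

A \emph{dumbbell} consists of two ends and a path $z_1,\dots,z_m$ with $m\ge0$. If $m\ge1$, then $z_1$ is adjacent to both tips of one end and $z_m$ to both tips of the other. If $m=0$, each tip of one end is adjacent to each tip of the other. There are no further edges or arrows. The Euclidean diagrams $\widetilde{\D}_k$ are examples.

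\begin{theorem}\label{thm:obstructions}
The category $\rep(S,T)$ is representation-infinite if and only if $G(S,T)$ has an unfolding of one of the following kinds:
\begin{enumerate}[\rm(O1)]
\item a graph with at most nine vertices whose Tits form is not weakly positive;
\item a cycle without arrows;
\item a dumbbell.
\end{enumerate}
\end{theorem}
\begin{proof}
The Tits form of a cycle without arrows vanishes at $(1,\dots,1)$. That of a dumbbell vanishes at the vector equal to $1$ on the ends and $2$ on the path. So each kind violates (b).

Conversely, let $\Gamma$ be an unfolding that violates (b) and has as few vertices as possible. Suppose it has at least ten. Since $q_\Gamma(d)\ge Q(d)$ for $d\ge0$, the form $q_\Gamma$ is critical. Let $\delta>0$ generate its radical, as in Proposition \ref{prop:ovsienko}(ii).

The lattice $\Z^\Gamma/\Z\delta$ is positive definite for the bilinear form $(d,e)=q_\Gamma(d+e)-q_\Gamma(d)-q_\Gamma(e)$. It is generated by the images $a_v$ of the unit vectors, and $(a_v,a_v)=2$. For $v\ne w$, the product $(a_v,a_w)$ is $-1$ for an edge, $+1$ for an arrow, and $0$ otherwise. The only linear relation among the $a_v$ is $\sum\delta_va_v=0$, and it involves all of them. So the lattice is an irreducible root lattice of rank at least $9$. By the classification of root lattices \cite[Chapter 4]{CS}, it has type $\A$ or $\D$. We may therefore write $a_v=\pm\varepsilon_i\pm\varepsilon_j$, where the $\varepsilon_i$ are orthonormal.

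Let $\Theta$ be the multigraph with an edge $ij$ for each $a_v$. Since the $a_v$ are minimally dependent, $\Theta$ is connected, has no node of degree one, and has at most one more edge than nodes. So $\Theta$ is a cycle, or three internally disjoint paths between two nodes, or two cycles joined by a path of length $m\ge0$. At a node of degree two the two signs are opposite, because $\delta>0$. Hence the $a_v$ along an unbranched path from $i$ to $j$ sum to $\pm\varepsilon_i\pm\varepsilon_j$.

In the first case, $\Gamma$ is a cycle without arrows. In the second case, two of the three path sums are proportional, contradicting minimal dependence. In the third case, the sum around each cycle is nonzero, so its two edges at the branch node have the same sign there. The other edges at that node have the opposite sign, because $\delta>0$. The products $(a_v,a_w)$ are now those of a dumbbell.
\end{proof}

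\subsection{Deciding Finite Type}
\begin{corollary}\label{cor:poly}
Given the coordinates of the bars, finite type of $\rep(S,T)$ can be decided with a number of operations polynomial in $s=|S|+|T|$.
\end{corollary}
\begin{proof}
Compute $G$ from Lemma \ref{lem:hom}, and proceed in three steps.

\emph{Step 1.} Test (O1) by enumeration. There are boundedly many graphs with at most nine vertices, at most $s^9$ maps from each to $G$, and boundedly many possible Tits forms.

\emph{Step 2.} Form a directed graph $W$ whose nodes are the walks $(v_0,v_1,v_2)$ in $G$ with $v_0$ and $v_2$ incomparable. Draw an arc from $(v_0,v_1,v_2)$ to $(v_1,v_2,v_3)$ if $v_0\not\sim v_3$. Walks in $W$ correspond exactly to unfoldings that are paths without arrows on at least three vertices. An obstruction (O2) of length greater than four exists exactly when $W$ has a directed cycle.

\emph{Step 3.} Whether a map to $G$ is an unfolding with prescribed arrows depends only on the images of paths with at most three edges. A dumbbell consists of three paths or pairs of tips, attached at their endpoints. For each of the three, enumerate either all its images, if it has at most eight vertices, or the images of its first four and last four vertices. This gives polynomially many cases. In each case, check the conditions on the enumerated vertices, and decide by reachability in $W$ whether the long paths can be completed. This tests (O3).
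\end{proof}

\section{Examples}\label{sec:examples}
When all arrows point forwards, the column $[a,b]$ is adjacent to the row $[a',b']$ exactly when $a'\le a\le b'\le b$.

\medskip\noindent\textbf{No Nested Bars.}
Take any orientation, and suppose that any two vertices of $G$ with a common neighbor are comparable. Let $d\ge0$ be a vector on an unfolding whose support contains an edge $xy$, and let $e$ be the indicator vector of $\{x,y\}$. Every other neighbor of $x$ is joined to $y$ by an arrow, and vice versa. Therefore
\[
q_\Gamma(d)-q_\Gamma(d-e)\ge d_x+d_y-1\ge1 .
\]
By induction (b) holds, and the only roots are the vertices and the edges. So every module in $\rep(S,T)$ is given by a partial matching of bars. This recovers the theorem of \cite{JNT}.

\medskip\noindent\textbf{Deep Nesting.}
Let all arrows point forwards and let $n\ge2m+1$. Take
\[
S=\{[k,n-k]\mid1\le k\le m\},\qquad T=\{[k,n-k-1]\mid1\le k\le m\}.
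\]
Any two bars on the same side are strictly nested. Nevertheless, $G$ is a path with $2m$ vertices and no arrows. So there are exactly $m(2m+1)$ indecomposables, and one of them involves all the bars.

\medskip\noindent\textbf{Finite Type with Infinite $\Pi$.}
Let all arrows point forwards and let $n=6$. Take the columns $x_1=[4,5]$, $x_2=[3,4]$, $x_3=[2,6]$ and the rows $y_1=[3,4]$, $y_2=[2,3]$, $y_3=[1,5]$. Then $G$ is the hexagon $x_1y_1x_2y_2x_3y_3$, with arrows $x_1\dar x_2$ and $y_1\dar y_2$. Every finite connected unfolding is a path, or a cycle that has arrows, so (b) holds. Here $\Pi=\Z$ and $\tG$ is a line. The roots are the indicator vectors of the segments without arrows. They form $22$ orbits, so there are $22$ indecomposables.

\medskip\noindent\textbf{The Tits Form of $G$ Is Not Enough.}
Let all arrows point forwards and let $n=10$. Take
\begin{gather*}
x_1=[4,8],\quad x_2=[2,10],\quad x_3=[7,9],\\
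y_1=[4,4],\quad y_2=[3,5],\quad y_3=[2,6],\quad y_4=[1,9],\quad y_5=[7,7],\quad y_6=[4,8].
\end{gather*}
The edges are $x_1\sim y_1,y_2,y_3,y_6$, and $x_2\sim y_3,y_4$, and $x_3\sim y_4,y_5,y_6$. The arrows are $x_3\dar x_1$ and $y_6\dar y_1,y_2,y_3$. There is no $4$-cycle, so deleting the edge $x_1y_6$ gives an unfolding $\Gamma$. It is the diagram $\widetilde{\D}_8$ without arrows. Hence $\rep(S,T)$ is representation-infinite.

Yet $q_G$ is weakly positive. Use the names of the vertices for the coordinates, and put $e=x_1-y_1-y_2-y_3$. Then $q_G=q_\Gamma+x_1x_3-ey_6$, where
\begin{align*}
q_\Gamma={}&(y_1-\tfrac{x_1}2)^2+(y_2-\tfrac{x_1}2)^2+(y_5-\tfrac{x_3}2)^2+(y_6-\tfrac{x_3}2)^2\\
&+\tfrac12\bigl((x_1-y_3)^2+(y_3-x_2)^2+(x_2-y_4)^2+(y_4-x_3)^2\bigr).
\end{align*}
Consider a nonzero nonnegative vector. If $e\le0$, then $q_G\ge q_\Gamma+x_1x_3>0$. If $e>0$, then $x_1\ge x_1-y_3\ge e$, and so
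\[
q_G\ge(y_6-\tfrac{x_3}2)^2+\tfrac{e^2}2+ex_3-ey_6=(y_6-\tfrac{x_3+e}2)^2+\tfrac{ex_3}2+\tfrac{e^2}4>0 .
\]
All induced subgraphs of $G$ have weakly positive forms as well. For those containing $x_1$ and $y_6$, the form is a restriction of $q_G$. The others are unions of Dynkin diagrams without arrows.

\medskip\noindent\textbf{The Universal Covering Is Not Enough.}
Write $f$ and $b$ for forward and backward arrows. Let $\tau_9=bfffbbbf$ and
\[
S=\{[4,6],[1,5],[3,7],[5,9]\},\qquad T=\{[2,6],[1,3],[7,9],[4,8]\}.
\]
The columns have coordinates $(-4,-4)$, $(1,-5)$, $(-3,-3)$, $(-5,1)$. The rows have coordinates $(2,-4)$, $(1,7)$, $(7,1)$, $(-4,2)$. By Lemma \ref{lem:hom}, the $i$th row is adjacent exactly to the columns $i$ and $i+1$ modulo $4$, and there are no arrows. So $G$ is an obstruction (O2), and $\rep(S,T)$ is representation-infinite. But $\tG$ is a line without arrows, and all its finite subgraphs have positive definite forms.

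\section{Concluding Remarks}
We have answered (Q1) and (Q2) for ladders of every length and orientation over any field. Two finer questions are not settled here.

The first concerns fixed multiplicities. Over an infinite field, the proof of Theorem \ref{thm:main} shows that a nonzero vector $d\ge0$ with $q_\Gamma(d)\le0$ on an unfolding yields infinitely many ladder modules with the barcodes given by $d$. We do not know whether every pair of barcodes carrying infinitely many modules contains such a pair. When one side has a single bar, with any multiplicity, this follows from a theorem of Drozd and Kubichka \cite{DK}.

The second question is whether $\rep(S,T)$ is tame exactly when the Tits forms of all finite unfoldings are nonnegative on nonnegative vectors.

\end{document}
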